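\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Mp}{\op{Mp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\SO}{\op{SO}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\tr}{\op{tr}}
\newcommand{\hgt}{\op{ht}}
\newcommand{\ee}{{\mathbf e}}
\def\G{\Gamma}
\def\ka{\kappa}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The dimension of spaces of Jacobi cusp forms\\ of arbitrary degree}
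\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula, in terms of generalized Bernoulli numbers, for the
dimension of the space of Jacobi cusp forms of any degree $g$, any scalar index
and any weight $k\ge g+2$ on a principal congruence subgroup of level $N\ge3$.
For matrix indices we express the dimension by special values of Shintani zeta
functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Jacobi forms of degree $g$, weight $k$ and index $m$ are sections of the
natural line bundles on the universal abelian variety of dimension $g$. They
also arise as the Fourier--Jacobi coefficients of Siegel modular forms of degree
$g+1$. Let $\G_g=\Sp(2g,\ZZ)$, let $\G_g(N)$ be its principal congruence
subgroup of level $N$, and let $J^{\op{cusp}}_{k,m}(\G_g(N))$ be the space of
Jacobi cusp forms for $\G_g(N)\ltimes\ZZ^{2g}$, as defined in \cite{zi}.

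For $g=1$ the dimensions of spaces of Jacobi forms were found by Eichler and
Zagier \cite{ez}, Skoruppa and Zagier \cite{sz} and Kramer \cite{kr}. The case
$g=2$ was treated by Tsushima \cite{ts2}. For general $g$ there are asymptotic
formulas, due to Tai \cite{ta} and to Botero, Burgos Gil, Holmes and de Jong
\cite{bbhj}. More is known about Siegel cusp forms of integral weight. After
work in low degree (see \cite{mo}, \cite{ts1}), Wakatsuki \cite{wa} obtained
an exact formula for all $g$ and all $N\ge 3$, building on Shintani \cite{sh}
and on Ibukiyama and Saito \cite{is1}. In this paper we solve the corresponding
problem for Jacobi forms.

To state the result we set $V_0=1$ and
$$
 V_n(\ka)=4^{-n}\prod_{i=1}^n\frac{(i-1)!\,|\zeta(1-2i)|}{(2i-1)!}
 \prod_{1\le a\le b\le n}(2\ka-a-b),
$$
and we write $o_r(n)=n^r\prod_{p|n}(1-p^{-r})$ for the number of elements of
order $n$ in $(\QQ/\ZZ)^r$.

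\begin{thm}\label{main}
Let $g,m\ge1$, $N\ge3$ and $k\ge g+2$. Then
\begin{equation}\label{eq:main}
 \frac{\dim J^{\op{cusp}}_{k,m}(\G_g(N))}{[\G_g:\G_g(N)]}=
 \sum_{r=0}^g\frac{(2m)^{g-r}\,V_{g-r}\left(k-\frac{r+1}2\right)}{N^{rg-r(r-1)/2}}
 \sum_{n|2m}o_r(n)\,z_r\Bigl(-\frac{Nm}{n^2};r-g\Bigr),
\end{equation}
where $z_0=1$ and the other $z_r(b;s)$ are the following rational numbers.
Write $b=u/q$ in lowest terms with $q>0$, let $j=\lfloor r/2\rfloor$, and put
$$
 C_r=2^{-j-1}\prod_{i=1}^{\lfloor(r-1)/2\rfloor}|\zeta(1-2i)|\
 \prod_{i=1}^j\zeta(2s-2i+1)\ \prod_{p|q}(1-p^{-r})^{-1}.
$$
Let $d$ run over the fundamental discriminants dividing $q$, including $d=1$,
and let $\chi_d$ be the corresponding quadratic character.
\begin{itemize}
\item[{\rm (i)}] If $r$ is odd, then
\begin{equation}\label{zodd}
 z_r=C_r\,2^{-s}q^{s-j-1}\sum_d\frac{\chi_d((-1)^ju)}{d_0^{\,j}}L(s-j,\chi_d)
 \prod_{p|q}E_p\bigl(\chi_d(p)p^{j+1-s}\bigr).
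\end{equation}
Here $d_0$ is the squarefree integer for which $|d|/d_0$ is a square, and
$E_p(X)=1-p^{-r}X$, except that $E_2(X)=1-\frac12X+(\frac12-2^{-r})X^2$ if $4|q$.
\item[{\rm (ii)}] If $r$ is even, then
\begin{equation}\label{zeven}
 z_r=C_r\,\eta\,q^{-j}\sum_d\chi_d(u)|d|^{s-j}f_d^{2s-1}L(1-j,\chi_d)
 \prod_{p|q}\bigl(1-\chi_d(p)p^{-j}\bigr).
\end{equation}
Here $f_d$ is the largest integer whose square divides $q/|d|$, and
$\eta=4^{j-s}$ if $4|q$, while $\eta=1$ otherwise. For $r=2$ one has to replace
$L(0,\chi_1)$ by $(-1)^s/2$, and to add $1/48$ to the result if $s=0$ and $q=1$.
\end{itemize}
\end{thm}

Thus the class numbers which appear in the formula of Eichler and Zagier are the
first members of a series: the cusps of every corank contribute values of
quadratic $L$-functions of conductor dividing $4m$.

We deduce Theorem \ref{main} from a statement about the metaplectic group
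$\Mp(2g,\ZZ)$. Its elements are the pairs $\tilde\gamma=(\gamma,\varphi)$, where
$\varphi(Z)^2=\det(CZ+D)$ on the Siegel space $\calH_g$. Let $\ka\in\frac12\ZZ$,
and let $\rho$ be a finite-dimensional unitary representation of $\Mp(2g,\ZZ)$
with $\rho(1,-1)=(-1)^{2\ka}$. We always assume that $\rho$ is trivial on
some $\G_g(M)$ with $8N|M$, embedded by means of the theta multiplier. We denote
by $S_\ka(N,\rho)$ the space of cusp forms satisfying
$f(\gamma Z)=\varphi(Z)^{2\ka}\rho(\tilde\gamma)f(Z)$ for $\gamma\in\G_g(N)$.

We identify a quadratic form $Q(x)={}^txTx$ with its symmetric matrix $T$, and
write $\calQ_r$ for the lattice of integral quadratic forms in $r$ variables.
For a symmetric $r\times r$ matrix $S$, placed in the upper left corner, let
$n(S)$ be the translation $Z\mapsto Z+S$ with $\varphi=1$. Let $\phi_r^\rho(T)$
be the multiplicity of the character $S\mapsto\ee(\tr TS)$ in the representation
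$S\mapsto\rho(n(NS))$ of $\Sym(r,\ZZ)$, where $\ee(x)=e^{2\pi ix}$. For any
$\GL(r,\ZZ)$-invariant function $\phi$ on $(\calQ_r\otimes\QQ)/\calQ_r$ with
finite support, the Shintani zeta function is
$$
 \xi_r(\phi;s)=\sum_{T>0\ {\rm mod}\ \GL(r,\ZZ)}
 \frac{\phi(T)}{|\op{Aut}T|\,\det(2T)^s}.
$$
For $r=0$ we put $\xi_0(\phi_0^\rho;s)=\dim\rho$.

\begin{thm}\label{general}
For $N\ge3$ and $\ka>g+1$ we have
\begin{equation}\label{eq:general}
 \dim S_\ka(N,\rho)=[\G_g:\G_g(N)]\sum_{r=0}^g
 \frac{V_{g-r}(\ka-r/2)}{N^{rg-r(r-1)/2}}\ \xi_r(\phi_r^\rho;r-g).
\end{equation}
\end{thm}

This covers Jacobi forms of any matrix index, as well as Siegel cusp forms of
half-integral weight. For integral $\ka$ and permutation representations $\rho$
it is Wakatsuki's theorem, and for trivial $\rho$ the individual summands were
computed by Shintani \cite{sh}. Our proof does not use \cite{wa}. Both sides of
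(\ref{eq:general}) are quasi-polynomial in $\ka$, so we may discard all terms of
the trace formula which are exponentially small as $\ka\to\infty$. The unwanted
terms that survive are then killed by a one-parameter group of shifts.

Our evaluation of the zeta values follows the method of Ibukiyama and Saito.
The numbers $z_r$ with $q=1$ are theirs \cite{is1} (for $r=2$ they go back to
Shintani), and closely related $L$-values of prime conductor are computed in
\cite{is3}. We need all denominators $q$, including the even ones.

\smallskip
All integrals over quotients by discrete groups are orbifold integrals, i.e.
they are divided by the order of the generic stabilizer.

\section{Reduction to large weight}
\label{sec:reduction}
Let $L$ be a positive definite even lattice of rank $h$. The theta
decomposition (see \cite[\S3]{zi}) identifies the Jacobi cusp forms of weight $k$
and index $L$ on $\G_g(N)$ with $S_{k-h/2}(N,\rho_L)$, where $\rho_L$ is the dual
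Weil representation on $\CC[(L^\vee/L)^g]$. The element $n(S)$ acts on the basis
vector indexed by $\mu$ through $\ee(-\tr T_\mu S)$, where
$T_\mu=\frac12((\mu_a,\mu_b))_{a,b}$. Hence
\begin{equation}\label{phiL}
 \phi_r^{\rho_L}(T)=|L^\vee/L|^{g-r}\cdot
 \#\{\mu\in(L^\vee/L)^r:\ T\equiv-NT_\mu \bmod\calQ_r\}.
\end{equation}

For $b=u/q$ let $\phi_{r,b}$ be the average of the characteristic functions of
the cosets $b\,l^2+\calQ_r$, where $l$ runs over the linear forms which are
primitive modulo $q$. For scalar index $m$ we have $L^\vee/L=\ZZ/2m$, and
$T_\mu$ is the form $\mu^2/4m$. Sorting the $\mu$ by their order gives
\begin{equation}\label{phim}
 \phi_r^{\rho_L}=(2m)^{g-r}\sum_{n|2m}o_r(n)\,\phi_{r,-Nm/n^2}.
\end{equation}
Thus Theorem \ref{main} follows from Theorem \ref{general} together with the
identity $\xi_r(\phi_{r,b};s)=z_r(b;s)$ for integers $s\le0$. The latter is
proved in Theorems \ref{theo:odd} and \ref{theo:even}.

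\begin{lm}\label{lm:poly}
For fixed $N$ and $\rho$ the function $\ka\mapsto\dim S_\ka(N,\rho)$ is a
quasi-polynomial in the range $\ka>g+1$.
\end{lm}
\begin{proof}
Let $\overline X$ be a smooth projective $\G_g$-equivariant toroidal
compactification of $\G_g(M)\backslash\calH_g$, with boundary $\Delta$ and Hodge
line bundle $\lambda$. The theta multiplier defines a square root of $\lambda$.
The scalar cusp forms of weight $\ka$ are the sections of
$\ka\lambda-\Delta=K_{\overline X}+(\ka-g-1)\lambda$, see \cite{mu}. Since
$\lambda$ is nef and big, this bundle has no higher cohomology for $\ka>g+1$, by
the Kawamata--Viehweg theorem. So $\dim S_\ka(N,\rho)$ is a multiplicity in the
equivariant Euler characteristic of $\ka\lambda-\Delta$ for a fixed finite
group. By the holomorphic Lefschetz formula it is a quasi-polynomial.
\end{proof}

The right hand side of (\ref{eq:general}) is a polynomial in $\ka$. It is
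therefore enough to prove (\ref{eq:general}) up to an error which tends to zero
as $\ka\to\infty$. In the next two sections $\ka$ is large. All implied
constants, and the positive constants $c$ and $C$, which may change from line to
line, are independent of $\ka$.

\section{The contribution of the cusps}
\label{sec:cusps}
Write $Z=X+iY$ and $d\mu=\det Y^{-g-1}dX\,dY$. Put
$G_n(\ka)=\pi^{n(n-1)/4}\prod_{\nu=0}^{n-1}\G(\ka-\nu/2)$ and
$$
 a_n(\ka)=2^{-n(n+3)/2}\pi^{-n(n+1)/2}\,\frac{G_n(\ka)}{G_n(\ka-\frac{n+1}2)}.
$$
Siegel's formula
$\mu(\G_n\backslash\calH_n)=\prod_{i=1}^n\pi^{-i}\G(i)\zeta(2i)$ gives
$V_n(\ka)=a_n(\ka)\,\mu(\G_n\backslash\calH_n)$. For $\tilde\gamma$ in the real
metaplectic group we set
$$
 K(\tilde\gamma,Z)=\varphi(Z)^{-2\ka}
 \det\Bigl(\frac{\gamma Z-\overline Z}{2i}\Bigr)^{-\ka}\det Y^\ka,
$$
so that $K(\tilde\gamma,xZ)=K(x^{-1}\tilde\gamma x,Z)$ for $x\in\Sp(2g,\RR)$. For
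$\ka>2g$ Godement's formula \cite{go} states that
\begin{equation}\label{godement}
 \dim S_\ka(N,\rho)=[\G_g:\G_g(N)]\,a_g(\ka)\int_{\G_g\backslash\calH_g}\Phi\,d\mu,
 \qquad \Phi=\sum_{\gamma\in\G_g(N)}F_\gamma,
\end{equation}
where $F_\gamma(Z)=\tr(\rho(\tilde\gamma)^{-1})K(\tilde\gamma,Z)$. More precisely,
$a_g(\ka)\Phi=\sum\|f_i\|^2\det Y^\ka$ for an orthonormal basis $f_i$ of
$S_\ka(N,\rho)$.

A point $Z$ defines the Hodge metric on the symplectic lattice $\ZZ^{2g}$. We set
$\hgt(Z)=\max(1,\ell^{-2})$, where $\ell$ is the length of a shortest non-zero
vector. If $e^{\pm t_i}$ are the singular values of $\gamma$ for this metric,
then $|K(\tilde\gamma,Z)|=u(\gamma,Z)^\ka$ with
$u(\gamma,Z)=\prod(\cosh t_i)^{-1}\le1$. For $\ka_0=2g+1$ we have
\begin{equation}\label{crude}
 \sum_{\gamma\in\G_g}u(\gamma,Z)^{\ka_0}\ll\hgt(Z)^C.
\end{equation}
Indeed, $u^{\ka_0}$ is integrable on $\Sp(2g,\RR)$ and varies by a bounded factor
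on unit balls. Moreover only $O(\hgt(Z)^C)$ elements of $\G_g$ have bounded
singular values, as one sees by counting the possible images of a reduced basis.

\begin{lm}\label{lm:decay}
We have $\Phi(Z)\hgt(Z)\ll\ka^C$.
\end{lm}
\begin{proof}
By (\ref{crude}) we have $\Phi\ll\hgt^C$. Let $t=\hgt(Z)>1$. After applying
$\G_g$ we may assume that $(Y^{-1})_{11}=1/t$. As a function of $Z_{11}$ the
vector $(f_i)$ is a power series in $\ee(Z_{11}/M)$ without constant term. We
apply the maximum principle to compare $Z$ with the points
$Z+(x-it/\ka)E_{11}$ for $0\le x\le M$. These have height $O(t)$, and their
$\det Y^\ka$ differs from that of $Z$ by the factor $(1-1/\ka)^\ka$. Hence
$\Phi(Z)\ll t^Ce^{-4\pi t/M\ka}$, and the claim follows.
\end{proof}

Let $\Phi_r$ be the sum of the $F_\gamma$ over those $\gamma$ for which
$(\gamma-1)^2=0$ and $\gamma-1$ has rank $r$. The saturation $W$ of the image of
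$\gamma-1$ is then isotropic. Modulo $\G_g$ we can take $W$ to be the standard
isotropic sublattice, and then $\gamma=n(S)$ with $\det S\ne0$.

Let $Y_W^{-1}$ be the upper left $r\times r$ block of $Y^{-1}$, and let $Z_W$ be
the lower right block of $Z$, of size $g-r$. The metrics induced on $W$,
$W^\perp/W$ and $\ZZ^{2g}/W^\perp$ are $Y_W^{-1}$, the Hodge metric of $Z_W$, and
$Y_W$ respectively. For $Y$ in the cone $\calP_r$ of positive definite
$r\times r$ matrices define
$$
 \theta_r(Y)=\sum_{S\in N\Sym(r,\ZZ)}\tr\rho(n(-S))\,
 \det\Bigl(1+\frac{SY^{-1}}{2i}\Bigr)^{-\ka},
$$
and let $\theta_r^*$ be the subsum over $\det S\neq0$. Then $\Phi_r$ is the sum of
the translates of $\theta^*_r(Y_W)$ over all primitive isotropic sublattices of
rank $r$. Poisson summation gives
\begin{equation}\label{poisson}
 \theta_r(Y)=\frac{\det(4\pi Y)^\ka}{N^{\frac{r(r+1)}2}2^{\frac{r(r-1)}2}G_r(\ka)}
 \sum_{T>0}\phi_r^\rho(T)\det(T/N)^{\ka-\frac{r+1}2}e^{-4\pi\tr(TY)/N}.
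\end{equation}
We write $\delta=\det Y$ and $d^*Y=\delta^{-(r+1)/2}dY$. We also set
$w(Y)=\max(1,1/\min Y,1/\min Y^{-1})$, where $\min$ denotes the minimum on
non-zero integer vectors. The next proposition is a version of Shintani's
computation \cite{sh} which is uniform in the weight.

\begin{prop}\label{prop:shintani}
Let $1\le r\le g$ and $\frac r2+\frac14\le s\le g+1$. There is an $\epsilon>0$
such that
\begin{equation}\label{weighted}
 \int_{\GL(r,\ZZ)\backslash\calP_r}|\theta_r^*|\,w^\epsilon\,\delta^{-s}\,d^*Y\ll\ka^C .
\end{equation}
For $s$ in the interior of this range, $\xi_r(\phi_r^\rho;t)$ has a meromorphic
continuation which is holomorphic at $t=\frac{r+1}2-s$, and
\begin{equation}\label{value}
 I_r(s):=\int_{\GL(r,\ZZ)\backslash\calP_r}\theta_r^*\,\delta^{-s}d^*Y=
 \frac{(4\pi)^{rs}(2N)^{rt}\,G_r(\ka-s)}{N^{\frac{r(r+1)}2}2^{\frac{r(r-1)}2}G_r(\ka)}\,
 \xi_r(\phi_r^\rho;t).
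\end{equation}
\end{prop}
\begin{proof}
We use induction on $r$. Sorting the matrices $S$ by their image gives
\begin{equation}\label{sing}
 \theta_r^*(Y)=\theta_r(Y)-\sum_{r'<r}\ \sum_{W'}\theta^*_{r'}(Y').
\end{equation}
Here $W'$ runs over the primitive sublattices of $W=\ZZ^r$ of rank $r'$, and
$Y'$ and $Y''$ are the inverses of the metrics induced by $Y^{-1}$ on $W'$ and
$W/W'$. Unfolding the sum over $W'$ turns $d^*Y$ into
$$
 \delta^{r'/2}(\det Y')^{-r/2}\,d^*Y'\,d^*Y'',\qquad \delta=\det Y'\det Y''.
$$

Fix a large $A$, and let $h(\delta)=\min(\delta^A,\delta^{-r/2-1/4})$. We first
claim that for small $\epsilon$
\begin{equation}\label{first}
 \int|\theta_r^*|\,w^{2\epsilon}h(\delta)\,d^*Y\ll\ka^C.
\end{equation}
We have $w(Y)\le w(Y')w(Y'')$. The integral of $w(Y'')^{2\epsilon}$ over the forms
of fixed determinant $\delta''$ is $O(\max(\delta'',1/\delta'')^{2\epsilon})$, and
$(\det Y')^{\pm1}\ll w(Y')^{r'}$. So the terms of rank $r'$ in (\ref{sing})
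contribute at most a constant times
$$
 \int|\theta^*_{r'}|\,w(Y')^{2\epsilon(r'+1)}(\det Y')^{-r/2}d^*Y'\cdot
 \int_0^\infty\delta^{r'/2}\max(\delta,\delta^{-1})^{2\epsilon}h(\delta)\frac{d\delta}\delta .
$$
This is $O(\ka^C)$ by induction; for $r'=0$ the first factor is $\dim\rho$.
Applying Stirling's formula to each eigenvalue of $TY$ in (\ref{poisson}) gives
$$
 \theta_r(Y)\ll\ka^C\delta^{(r+1)/2}\sum_{T>0}\phi_r^\rho(T)e^{-c\tr(TY)/\ka}.
$$
For Minkowski reduced $Y$ all diagonal entries are $O(\tr TY)$, and so
$w(Y)\ll(1+\tr TY)^r\max(1,\delta^{-1})$. After unfolding the sum over $T$, the
contribution of $\theta_r$ is therefore
$O(\ka^C\xi_r(\phi_r^\rho;A+\frac{r-1}2))$. This proves (\ref{first}).

It remains to improve (\ref{first}) for $\delta\le2^{-r}$. If $\det S\ne0$, then
$|\det(1+SY^{-1}/2i)|\ge2^{-r}\delta^{-1}$. Together with (\ref{crude}) this gives
$|\theta^*_r|\ll(2^r\delta)^{\ka-\ka_0}w^C$. Choose $0<a<1$ with $aC\le\epsilon$.
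Then
$$
 |\theta_r^*|=|\theta_r^*|^{1-a}|\theta_r^*|^a\ll
 (1+|\theta^*_r|)\,w^\epsilon\,(2^r\delta)^{a(\ka-\ka_0)}.
$$
Once $a(\ka-\ka_0)\ge A+g+1$, we obtain (\ref{weighted}) from (\ref{first}).

Finally, (\ref{sing}) and the same unfolding give
$$
 I_r(s)=\int_{\delta\le1}\theta_r^*\,\delta^{-s}d^*Y+
 \int_{\delta\ge1}\theta_r\,\delta^{-s}d^*Y-\sum_{r'<r}\frac{c_{r'}}{s-r'/2}
$$
with $c_{r'}$ independent of $s$. This is meromorphic for $\op{Re}s<g+1$. For
$\op{Re}s$ very negative we can apply (\ref{sing}) to the first integral as well.
The polar terms then cancel, and we are left with $\int\theta_r\delta^{-s}d^*Y$.
By (\ref{poisson}) this is the right hand side of (\ref{value}).
\end{proof}

\begin{prop}\label{prop:cusp}
For some $\epsilon>0$ we have
$\int_{\G_g\backslash\calH_g}|\Phi_r|\hgt^\epsilon d\mu\ll\ka^C$. Moreover
$$
 a_g(\ka)\int_{\G_g\backslash\calH_g}\Phi_r\,d\mu=
 \frac{V_{g-r}(\ka-r/2)}{N^{rg-r(r-1)/2}}\,\xi_r(\phi_r^\rho;r-g).
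$$
\end{prop}
\begin{proof}
The case $r=0$ is clear. For $r\ge 1$ we unfold the sum over $W$ and integrate
over the unipotent radical of its stabilizer. This leaves the measure
$\det Y_W^{-s}\,d^*Y_W\,d\mu(Z_W)$, with $s=g-\frac{r-1}2$, on the quotient by
$\GL(r,\ZZ)\times\G_{g-r}$. Since $\hgt(Z)\le w(Y_W)\hgt(Z_W)$, the bound follows
from (\ref{weighted}). The integral of $\Phi_r$ equals
$\mu(\G_{g-r}\backslash\calH_{g-r})I_r(s)$. We conclude by (\ref{value}) and the
identity
$$
 a_g(\ka)\,\frac{(4\pi)^{rs}\,G_r(\ka-s)}{2^{r(g-r)+r(r-1)/2}\,G_r(\ka)}=a_{g-r}(\ka-r/2),
$$
which is immediate from the definition of $a_n$.
\end{proof}

\section{The remaining elements}
\label{sec:rest}
We now turn to the set $\calR$ of all $\gamma\in\G_g(N)$ with $(\gamma-1)^2\ne0$.
We cut $\calH_g$ into pieces using the canonical filtration of a Euclidean
lattice by slopes \cite{gr}.

Let $W(Z)$ be the smallest among the sublattices of $\ZZ^{2g}$ of minimal
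covolume for the Hodge metric of $Z$; the zero lattice has covolume $1$. Since a
primitive sublattice and its orthogonal complement have the same covolume, the
largest such sublattice is $W(Z)^\perp$. In particular $W(Z)$ is isotropic. We
have $W(Z)=W$ if and only if all slopes of $W$ are negative and $W^\perp/W$ is
semistable. In this case
\begin{itemize}
\item[(a)] every lattice vector outside $W$ has length at least $1$;
\item[(b)] $W^\perp\otimes\QQ$ is spanned by lattice vectors of length at most
$C_0=C_0(g)$.
\end{itemize}
Statement (b) follows from the transference theorem, since the dual of $W^\perp$
has no non-zero vector of length less than $1$.

Let $U$ be the unipotent radical of the stabilizer of $W$. Its center contains
the translations $n(S)$ with $S\in\Sym^2W$. The group $U(\RR)$ does not change
the metrics on $W$ and $W^\perp/W$. Hence it preserves the region
$\Omega_W=\{Z:W(Z)=W\}$, and by (a) it also preserves the function $\hgt$ on this
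region. Let $\calR_W$ be the set of unipotent $\gamma\in\calR$ with
$(\gamma-1)W^\perp\subset W$.

\begin{lm}\label{lm:far}
There is a $c>0$ such that $u(\gamma,Z)\le1-c$ for all $Z\in\Omega_W$ and all
$\gamma\in\calR\setminus\calR_W$.
\end{lm}
\begin{proof}
Suppose that $u(\gamma,Z)$ is close to $1$. Then $\gamma$ is close to an isometry
of the Hodge metric. Its characteristic polynomial is integral, with all roots
close to the unit circle. By Kronecker's theorem these are roots of unity, and
since $N\ge3$ they are equal to $1$. The only unipotent isometry is the identity,
so by compactness the operator norm of $\gamma-1$ is less than $1/C_0$. Now (a)
and (b) give $(\gamma-1)W^\perp\subset W$.
\end{proof}

The elements of $\calR_W$ need not be negligible, but they average to zero. We
reduce this to the vanishing of an integral over a line, a device which is
familiar from the case of degree two \cite{mo}.

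\begin{lm}\label{lm:shift}
For every $Z$ we have
$\displaystyle\int_{U(\ZZ)\backslash U(\RR)}\sum_{\gamma\in\calR_W}F_\gamma(xZ)\,dx=0$.
\end{lm}
\begin{proof}
The set $\calR_W$ is stable under conjugation by $U(\ZZ)$, and everything
converges absolutely. So it suffices to show that the integral of $F_\gamma(xZ)$
over $U_\gamma(\RR)\backslash U(\RR)$ vanishes, where $U_\gamma$ is the
centralizer of $\gamma$.

We claim that there are a one-parameter subgroup $x_t$ of $U(\RR)$ and a non-zero
$v\in W\otimes\RR$ such that
\begin{equation}\label{shift}
 x_t^{-1}\gamma x_t=n(tv^2)\,\gamma .
\end{equation}
Suppose first that $\gamma$ acts non-trivially on $W$. As it is unipotent, we can
choose $e,v\in W$ with $\gamma e=e+v$ and $\gamma v=v\ne0$. Then
$\gamma(e\cdot v)-e\cdot v=v^2$ in $\Sym^2W$, and we take $x_t=n(t\,e\cdot v)$.
Otherwise $\gamma$ lies in $U$, and since $(\gamma-1)^2\neq0$ its image
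$\overline\gamma\in W\otimes(W^\perp/W)$ is non-zero. Choose $e\in W^\perp/W$
whose symplectic pairing $v$ with $\overline\gamma$ is non-zero. The commutator
of $\gamma$ with a lift of $v\otimes e$ is the translation by a non-zero multiple
of $v^2$. This proves the claim.

By continuity (\ref{shift}) also holds in the metaplectic group. Since $n(tv^2)$
is central in $U$, the elements $x_t$ normalize $U_\gamma$, and so we may
integrate first along the orbits $t\mapsto x_tx$. With
$\tilde\gamma'=x^{-1}\tilde\gamma x$ we have
$K(\tilde\gamma,x_txZ)=K(n(tv^2)\tilde\gamma',Z)$. As a function of $t$ this is a
constant times
$$
 \det(\gamma'Z-\overline Z+t\,v\,{}^tv)^{-\ka}={\rm const}\cdot(t+\tau)^{-\ka},
 \qquad\op{Im}\tau>0 .
$$
Its integral over $\RR$ is zero by Cauchy's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Phi'=\Phi-\sum_r\Phi_r=\sum_{\gamma\in\calR}F_\gamma$. By Lemma
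\ref{lm:decay} and Proposition \ref{prop:cusp}, the integral of $\Phi'$ over the
part of $\G_g\backslash\calH_g$ where $\hgt>H$ is $O(\ka^CH^{-\epsilon})$. On the
part where $\hgt\le H$, Lemma \ref{lm:shift} allows us to omit the terms in
$\calR_{W(Z)}$. By Lemma \ref{lm:far} and (\ref{crude}) the other terms contribute
$O((1-c)^\ka H^C)$. Taking $H=e^{\sqrt\ka}$, we see that
$a_g(\ka)\int\Phi'\,d\mu$ tends to zero. The theorem now follows from
(\ref{godement}), Proposition \ref{prop:cusp} and Lemma \ref{lm:poly}.
\end{proof}

\section{Local densities}
\label{sec:local}
It remains to evaluate $\xi_r(\phi_{r,b};s)$. For a form $Q$ of rank $r$ put
$$
 D(Q)=(-1)^j\det(2T)\ \ {\rm if}\ r=2j,\qquad
 D(Q)=\tfrac12(-1)^j\det(2T)\ \ {\rm if}\ r=2j+1 .
$$
Over a local field let $\eps(Q)=\pm1$ be the Witt invariant, i.e. the class of the
Clifford algebra for even $r$ and of the even Clifford algebra for odd $r$. Adding
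a hyperbolic plane changes neither $D$ nor $\eps$. For
$Q=\langle t\rangle\perp Q'$ one has (see \cite[V.3]{la})
\begin{equation}\label{rules}
 \begin{array}{lll}
 D(Q)=tD(Q'),&\eps(Q)=(-t,D(Q'))\,\eps(Q')&\mbox{if $r$ is odd},\\
 D(Q)=-4tD(Q'),&\eps(Q)=(t,D(Q))\,\eps(Q')&\mbox{if $r$ is even},
 \end{array}
\end{equation}
where $(\ ,\ )$ is the Hilbert symbol. Over $\QQ_2$, adding the form
$x_1^2+x_1x_2+x_2^2$ multiplies $D$ by $-3$ and $\eps$ by $(-1)^{v_2(D)}$.

We fix a prime $p$ and write a form as $Q=tx_1^2+x_1l+Q'$, where $l$ and $Q'$
involve only the other variables. Let $\nu_r$ be the Haar probability measure on
$\calQ_r\otimes\ZZ_p$. For $p=2$ let $\nu_r'$ be its translate by $\frac12x_1^2$.
We only consider measures up to the action of $\GL(r,\ZZ_p)$.

Let $\nu_{r,b}$ be the translate of $\nu_r$ by $bx_1^2$; this is the component of
$\phi_{r,b}$ at $p$. It equals $\nu_r$ if $p\nmid q$, and $\nu'_r$ if $p=2$ and
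$q\equiv2\bmod4$. In all other cases $l^2/4t$ is integral, and completing the
square gives
\begin{equation}\label{polar}
 \nu_{r,b}=\langle t\rangle\perp\nu_{r-1},\qquad t\ {\rm uniformly\ distributed\ in}\ b+\ZZ_p.
\end{equation}

Let $\omega=\chi|\cdot|_p^\sigma$, where $\chi$ is a character of $\QQ_p^*$ with
$\chi^2=1$. For a measure $\nu$ we set
$$
 A(\nu)=\int\omega(D)\,d\nu,\qquad B(\nu)=\int\eps\,\omega(D)\,d\nu,\qquad
 B(\nu;d)=\int_{D\in d\QQ_p^{*2}}\eps\,|D|_p^\sigma\,d\nu .
$$
We put $y=1/p$ and $x=p^{-2\sigma}$. We let $X=\omega(p)$ if $\chi$ is unramified,
and $X=0$ otherwise. Furthermore
$$
 P_j=\prod_{i=1}^j\frac{1-y^{2i+1}}{1-y^{2i+1}x},\qquad
 R_j=\prod_{i=1}^j\frac{1-y^{2i-1}}{1-y^{2i}x},\qquad
 \Lambda=\frac{1-y}{1-yX},
$$
and $m_j$ is given by the following table.
$$
 \begin{array}{|c|c|c|}
 \hline
 &\chi\ {\rm unramified}&\chi\ {\rm ramified}\\ \hline
 p\ {\rm odd}&1-y^{2j+1}X&y^j\\
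 p=2&1-yX+(y-y^{2j+1})X^2&1\ ({\rm conductor}\ 4),\quad y^j\ ({\rm conductor}\ 8)\\
 \hline
 \end{array}
$$
If $\QQ_p(\sqrt d)$ is unramified we call $d$ unramified and write
$e=(p,d)=\pm1$.

The values for $\nu_r$ below are equivalent to the local computations of
\cite{is1}. We derive them by a recursion of the kind used in \cite{bcfjk}.

\begin{prop}\label{prop:local}
For every $\chi$ we have $A(\nu_{2j})=P_j\Lambda\,m_j/(1-y^{2j+1})$. The following
quantities vanish if $\chi$, respectively $d$, is ramified. Otherwise they are
$$
 A(\nu_{2j+1})=P_j\Lambda,\qquad B(\nu_{2j-1})=R_j(1+y^jX),\qquad
 B(\nu_{2j};d)=\tfrac12R_j(1+ey^j),
$$
and, for $p=2$,
$$
 A(\nu'_{2j})=P_{j-1}\Lambda,\qquad
 A(\nu'_{2j+1})=X^{-1}P_j\Lambda\,\frac{1-y^{2j+1}X}{1-y^{2j+1}},
$$
$$
 B(\nu'_{2j+1})=X^{-1}y^jR_j,\qquad B(\nu'_{2j};d)=\tfrac12e\,y^jR_j .
$$
\end{prop}
\begin{proof}
Let $a$ denote a uniformly distributed unit, let $\mathsf H$ be the hyperbolic
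plane, and let $\mathsf K=x_1^2+x_1x_2+x_2^2$. We write $[p^2]$ for the operation
of multiplying the first basis vector by $p$. It multiplies all our integrals by
$x$.

For odd $p$ we distinguish four cases: $t$ is a unit; $p|t$ and $l$ is primitive;
$p|l$ and $v_p(t)=1$; $p|l$ and $p^2|t$. In the first three cases a block splits
off and its complement is again Haar distributed. Hence
$$
 \nu_r=(1-y)\langle a\rangle\!\perp\!\nu_{r-1}+y(1-y^{r-1})\,\mathsf H\!\perp\!\nu_{r-2}
 +y^r(1-y)\langle pa\rangle\!\perp\!\nu_{r-1}+y^{r+1}[p^2]\nu_r .
$$
For $p=2$ we first ask whether $l$ is primitive, and find in the same way
$$
 \nu_r=(1-y^{r-1})(\tfrac34\mathsf H+\tfrac14\mathsf K)\!\perp\!\nu_{r-2}
 +y^r\langle a\rangle\!\perp\!\nu_{r-1}+y^{r+1}[4]\nu_r'+y^{r+1}[4]\nu_r,
$$
$$
 \nu_r'=\langle a/2\rangle\perp\mu_{r-1},\qquad{\rm where}\quad
 \mu_r=y^r\nu_r+(1-y^r)\nu_r' .
$$
Together with (\ref{rules}) these relations determine all the integrals by
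induction on $r$.

In odd rank, scaling $Q$ by a unit preserves $\eps$ and multiplies $D$ by that
unit times a square. So for $\nu=\nu_{2j-1}$ or $\mu_{2j-1}$ we get
\begin{equation}\label{evenodd}
 B(\langle t\rangle\perp\nu;d)=\frac{(t,d)\,|4t|_p^\sigma}{[\ZZ_p^*:\ZZ_p^{*2}]}\,B^{\iota}(\nu).
\end{equation}
Here $\iota\in\{0,1\}$ is the parity of $v_p(td)$, and $B^\iota(\nu)$ is the part
of $B(\nu)$, for $\chi=1$, which has parity $\iota$ in $X$. The vanishing
statements now follow by averaging over $a$. For ramified $\chi$ only the binary
blocks and the last term contribute to $A(\nu_{2j})$, and this gives the second
column of the table.

In the unramified case we substitute the claimed values and cancel common
factors. For odd $p$ the recursions for $A(\nu_{2j+1})$, $A(\nu_{2j})$,
$B(\nu_{2j+1})$ and $B(\nu_{2j};d)$ become the identities
\begin{align*}
 (1-y^{2j+2}X^2)(1-y^{2j+1})&=(1-y)(1-y^{4j+2}X^2)+y(1-y^{2j})(1-y^{2j+1}X^2),\\
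 1-y^{2j+1}X&=(1-y)(1+y^{2j}X)+y(1-y^{2j-1}X),\\
 (1-y^{2j+1})(1+y^{j+1}X)&=(1-y)(1+y^{3j+1}X)+y(1-y^{2j})(1+y^jX),\\
 (1-y^{2j+1}x)(1+ey^j)&=(1-y)(1+ey^{3j}x)+y(1-y^{2j}x)(1+ey^{j-1}).
\end{align*}
For $p=2$ they become the following identities, valid for $y=1/2$:
\begin{align*}
 (1-y^{2j+2}X^2)(1-y^{2j+1})&=(1-y^{2j})(1-y^{2j+1}X^2)+y^{2j+1}m_j\\
 &\qquad+y^{2j+2}X(1-y^{2j+1}X),\\
 m_j&=m_{j-1}+3y^{2j+1}X^2,\\
 (1-y^{2j+1})(1+y^{j+1}X)&=(1-y^{2j})(1+y^{j+1}X)+y^{2j+1}+y^{3j+2}X,\\
 1-y^{2j+1}x&=(1-y^{2j}x)+y^{2j+1}x .
\end{align*}
Finally, the claimed values in rank $r$ give
$$
 A(\mu_{2j})=P_j\Lambda\,\frac{1-y^{2j+1}X}{1-y^{2j+1}},\qquad
 A(\mu_{2j+1})=X^{-1}P_j\Lambda,
$$
$$
 B(\mu_{2j-1})=X^{-1}y^{j-1}R_j(1+y^jX),\qquad
 B(\mu_{2j};d)=\tfrac12R_j(y^{2j}+ey^j).
$$
By (\ref{rules}) and (\ref{evenodd}) these yield the values for $\nu'_{r+1}$.
\end{proof}

To pass from local to global we use the mass formula, as in \cite{is1}. Let $h(D)$
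be the sum of $\phi_{r,b}(Q)/|\SO(Q,\ZZ)|$ over the $\SL(r,\ZZ)$-classes of
positive definite forms with $D(Q)=D$. Then
\begin{equation}\label{xih}
 \xi_r(\phi_{r,b};s)=2^{-1-(r-2j)s}\sum_{D\in\QQ,\ (-1)^jD>0}h(D)\,|D|^{-s}.
\end{equation}
Let $\alpha_p$ and $\alpha_p^\eps$ be the densities of the push-forwards of
$\nu_{r,b}$ and $\eps\nu_{r,b}$ under $D$, with respect to the Haar measure of
$\QQ_p$. For $r\ge2$ the Minkowski--Siegel formula reads
\begin{equation}\label{mass}
 h(D)=c_r|D|^{\frac{r-1}2}\Bigl(\prod_p\alpha_p(D)+\eps_\infty\prod_p\alpha_p^\eps(D)\Bigr),
\end{equation}
where $\eps_\infty$ is the Witt invariant of a positive definite real form and
$$
 c_r=2^{\frac{r(r-1)}2-j(r+1)}\prod_{i=2}^r\pi^{-i/2}\G(i/2)\zeta(i).
$$
Indeed, the local orbits of $\SL(r)$ on the forms with given $D$ are separated by
$\eps$, and an adelic orbit has a rational point if and only if the product of all
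the $\eps$ is $1$. Since $\SL(r)$ and $\SO(r)$ have Tamagawa numbers $1$ and $2$
\cite{we}, such an orbit contributes twice its volume. The factor
$c_r|D|^{(r-1)/2}$ is Minkowski's volume of the real quotient. For $r=2$ the
products are taken in increasing order of $p$.

We write $(I)$ and $(II)$ for the contributions of the two products in
(\ref{mass}) to (\ref{xih}). Note that the functional equation of $\zeta$ gives
\begin{equation}\label{pair}
 \pi^{-i}\G(i)\zeta(2i)\cdot\pi^{-i-\frac12}\G(i+\tfrac12)=|\zeta(1-2i)| .
\end{equation}

\section{Zeta values in odd rank}
\label{sec:odd}
From now on $\sigma=s-\frac{r+1}2$. For a fundamental discriminant $d$ dividing
$q$, Hilbert reciprocity gives
\begin{equation}\label{recip}
 \prod_{p|q}(b,d)_p\,|b|_p^\sigma=\chi_d(u)\,q^\sigma .
\end{equation}

\begin{thm}\label{theo:odd}
If $r=2j+1$ and $s\le0$ is an integer, then $\xi_r(\phi_{r,b};s)$ is given by
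(\ref{zodd}).
\end{thm}
\begin{proof}
For $r=1$ formula (\ref{mass}) holds trivially with the second product omitted.
The functions $\prod\alpha_p$ and $\prod\alpha_p^\eps$ on the finite ideles are
invariant under squares of units. Expanding in quadratic characters, we get for
large $\op{Re}s$
$$
 (I)=2^{-1-s}c_r\sum_d\chi_d(-1)^j\prod_p\frac{A(\nu_{r,b})}{1-y},
$$
where at $p$ we use the character $\chi=(\,\cdot\,,d)_p$. Up to sign the same
formula with $B$ in place of $A$ gives $(II)$.

By Proposition \ref{prop:local} and (\ref{polar}) the factor at $p$ in $(I)$
vanishes unless $v_p(d)\le v_p(q)$. In that case it is $P_j/(1-yX)$ if $p\nmid q$.
If $p|q$ this has to be multiplied by $\omega(b)m_j/(1-y^r)$, where for $p=2$ and
$q\equiv 2\bmod 4$ one uses $m_j$ from the row for odd $p$. Now
$$
 \prod_p\frac{P_j}{1-yX}=L(s-j,\chi_d)\prod_{i=1}^j\frac{\zeta(2s-2i+1)}{\zeta(2i+1)},
$$
and $c_r/\prod_{i=1}^j\zeta(2i+1)=2^{-j}\prod_{i=1}^j|\zeta(1-2i)|$ by (\ref{pair}).
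Using (\ref{recip}) we see that $(I)$ is equal to (\ref{zodd}) for all $s$.

In $(II)$ only the finitely many $d$ which are unramified outside $q$ contribute.
The factor at $p\nmid q$ is a constant times $R_j/(1-y^{j+1}X)$, and the factor at
$p|q$ is $R_j$ times a Laurent polynomial in $p^{-s}$. So each summand is an
entire function times
$$
 L(s,\chi_d)\prod_{i=1}^j\zeta(2s-2i).
$$
For $j\ge1$ this vanishes at all integers $s\le0$.
\end{proof}

\section{Zeta values in even rank}
\label{sec:even}
Let $r=2j\ge2$. The two terms now exchange their roles.

\begin{prop}\label{prop:II}
Term $(II)$ is the part of the sum (\ref{zeven}) with $(-1)^jd>0$.
\end{prop}
\begin{proof}
We sum first over $D\in d\QQ^{*2}$ for a fixed fundamental discriminant $d$. The
volume of $\ZZ_p^{*2}$ is $(1-y)/2$ for odd $p$ and $(1-y)/4$ for $p=2$. Hence
$$
 (II)=\eps_\infty c_r\sum_{(-1)^jd>0}\ \prod_p\frac{2B(\nu_{r,b};d)}{1-y},
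 \qquad\eps_\infty=(-1)^{\lfloor j/2\rfloor}.
$$
By Proposition \ref{prop:local}, (\ref{polar}) and (\ref{evenodd}) only the $d$
dividing $q$ contribute. For these
$$
 2B(\nu_{r,b};d)=R_j\,\frac{1-y^{2j}}{1-\chi_d(p)y^j}\cdot\varrho_p,
$$
where $\varrho_p=1$ for $p\nmid q$, and for $p|q$
\begin{equation}\label{rhop}
 \varrho_p=(b,d)_p\,|b|_p^\sigma\,p^{-\iota(j+\sigma)}\,\frac{1-\chi_d(p)y^j}{1-y^{2j}},
 \qquad\iota\equiv v_p(q/d)\bmod 2 .
\end{equation}
If $p=2$ and $4|q$ there is an additional factor $2^{-2\sigma-1}=\eta$. By
(\ref{recip}) the first three factors in (\ref{rhop}) have product
$\chi_d(u)q^{-j}(|d|f_d^2)^{s-1/2}$ over all $p|q$. Apart from the $\varrho_p$,
the Euler product is
$$
 \frac{L(j,\chi_d)\prod_{i=1}^j\zeta(2s-2i+1)}{\zeta(2j)\prod_{i=1}^{j-1}\zeta(2i+1)}.
$$
The claim now follows from (\ref{pair}) and the functional equation
$$
 L(1-j,\chi_d)=(-1)^{\lfloor j/2\rfloor}\,2(2\pi)^{-j}\G(j)\,|d|^{j-\frac12}L(j,\chi_d).\qedhere
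$$
\end{proof}

To treat $(I)$ we use Cohen's numbers $H(j,n)$. For $j\ge2$ they are the
coefficients of a holomorphic modular form of weight $j+\frac12$ \cite{co}, and
$H(1,n)=H(n)$ are the Hurwitz class numbers. Let $\beta_p^0$ be the density of the
values of $x_0^2-4(x_1x_2+\ldots+x_{2j-1}x_{2j})$ on $\ZZ_p^{2j+1}$. Explicitly,
$$
 \beta_p^0(D)=|2|_p^{-1}(1-y^j)\sum_{a\ge0}y^{aj}\,
 \#\{x_0\in\ZZ_p/2p^a:\ x_0^2\equiv D\bmod4p^a\}.
$$
These are the usual Euler factors of Cohen's numbers: for $(-1)^jD>0$ the product
$|D|^{j-1/2}\prod_p\beta_p^0(D)$ is a constant multiple of $H(j,|D|)$.

\begin{lm}\label{lm:I}
We have
$$
 (I)=\frac12\prod_{i=1}^{j-1}\frac{\zeta(2s-2i)}{\zeta(2i+1)}\cdot F(s),\qquad
 F(s)=c_r\sum_{(-1)^jD>0}|D|^{j-\frac12-s}\prod_p\beta_p(D).
$$
Here $\beta_p=\beta_p^0$ for $p\nmid q$, while for $p|q$ the function $\beta_p$ is
the uniform probability density on a ball around $0$. The series $F(s)$ is a
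finite linear combination of series $a^{2s}\sum_{M|n}H(j,n)n^{-s}$ with
$a\in\QQ_{>0}$ and $M\ge 1$.
\end{lm}
\begin{proof}
Hensel's lemma, applied to the primitive vectors, gives
$\int\omega\beta_p^0=\Lambda m_j/(1-y^{2j+1}x)$. So Proposition \ref{prop:local}
and (\ref{polar}) say that $A(\nu_{r,b})=P_{j-1}\int\omega\beta_p$ in all cases.
The ball is $4b\ZZ_p$, or $\ZZ_2$ in the case of $\nu_r'$. A measure invariant
under $\ZZ_p^{*2}$ is determined by these integrals. Therefore $\alpha_p$ is
obtained from $\beta_p$ by applying the power series $P_{j-1}$ in the operator of
scaling by $p^2$. Taking the product over $p$ gives the first claim.

The function $\beta_p^0(D)-p^{1-2j}\beta_p^0(D/p^2)$ is the density coming from
the primitive vectors, and so it is a positive constant near $0$. Thus for $p|q$
we can write
\begin{equation}\label{ball}
 \beta_p(D)={\rm const}\cdot\psi(p^{2a}D)
 \bigl(\beta_p^0(p^{2a}D)-p^{1-2j}\beta_p^0(p^{2a-2}D)\bigr),
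\end{equation}
where $a$ is large and $\psi$ is the characteristic function of a ball around $0$.
Scaling $D$ by $p^2$ does not affect the factors at other primes. This proves the
second claim.
\end{proof}

\begin{lm}\label{lm:hurwitz}
For $M\ge1$ and integers $s\le0$ we have, in the sense of analytic continuation,
$$
 \sum_{n\ge1,\ M|n}H(n)n^{-s}=\frac{(-1)^s}2\sum_{f\ge1,\ M|f^2}f^{1-2s}
 +\begin{cases}\frac1{12}&\mbox{if $s=0$}\\0&\mbox{otherwise.}\end{cases}
$$
\end{lm}
\begin{proof}
Let $v=\op{Im}\tau$ and
$\Psi(t)=\frac1{16\pi}\int_1^\infty a^{-3/2}e^{-ta}da$. By \cite{za} the function
$$
 -\frac1{12}+\sum_{n\ge1}H(n)\ee(n\tau)+v^{-1/2}\sum_{f\in\ZZ}\Psi(4\pi f^2v)\,\ee(-f^2\tau)
$$
is an Eisenstein series of weight $3/2$. Its constant terms at the cusps are
combinations of $1$ and $v^{-1/2}$. We average over the translations by
$\frac1M\ZZ$, remove the constant term and take the Mellin transform along the
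imaginary axis. The result is
$$
 (2\pi)^{-s}\G(s)\sum_{M|n}H(n)n^{-s}+2\sum_{M|f^2}f^{1-2s}\cdot
 \int_0^\infty v^{-1/2}\Psi(4\pi v)e^{2\pi v}v^{s}\frac{dv}v .
$$
It has no poles outside $\{0,\frac12,1,\frac32\}$, and its residue at $0$ is
$\frac1{12}$. Now $v^{-1/2}\Psi(4\pi v)$ equals $-\frac14$ plus $v^{-1/2}$ times a
power series in $v$. So at $s=-a$ the integral has residue $-\frac14(2\pi)^a/a!$,
while $(2\pi)^{-s}\G(s)$ has residue $(-2\pi)^a/a!$. Comparing residues gives the
lemma.
\end{proof}

\begin{thm}\label{theo:even}
If $r=2j\ge2$ and $s\le0$ is an integer, then $\xi_r(\phi_{r,b};s)=z_r(b;s)$.
\end{thm}
\begin{proof}
Let $j\ge2$. Each series $\sum_{M|n}H(j,n)n^{-s}$ is the $L$-series of a
holomorphic modular form, and so has no pole at integers $s\le0$. By Lemma
\ref{lm:I} the factor $\zeta(2s-2)$ forces $(I)$ to vanish there. Since
$L(1-j,\chi_d)=0$ for $(-1)^jd<0$, Proposition \ref{prop:II} gives the result.

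Now let $j=1$. The only term of (\ref{zeven}) with $d>0$ which is non-zero is the
one with $d=1$, and we have to match it with $(I)=F(s)/2$. In this case
$c_2|D|^{1/2}\prod\beta_p^0(D)=H(|D|)/2$, by (\ref{mass}) for $q=1$. Also
$\beta_p^0(f^2)=\beta_p^0(1)$ for all non-zero $f\in\ZZ_p$. Therefore Lemma
\ref{lm:hurwitz}, apart from the constant $\frac1{12}$, says that
$$
 F(s)=\frac{(-1)^s}4\sum_{f\in\QQ_{>0}}f^{1-2s}\prod_p\frac{\beta_p(f^2)}{\beta_p^0(1)}
$$
whenever each $\beta_p$ has the form $\psi\beta_p^0$. Both sides transform in the
same way when $D$ is scaled by a square. By (\ref{ball}) the identity thus holds
for our $\beta_p$.

Binary forms of square discriminant have $\eps=1$. So the last sum is the Euler
product $\zeta(2s-1)\prod_{p|q}B(\nu_{2,b};1)/B(\nu_2;1)$, and its factors at
$p|q$ are the numbers $\varrho_p$ for $d=1$. This is the term $d=1$ of
(\ref{zeven}), with $(-1)^s/2$ in place of $L(0,\chi_1)$.

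For $s=0$ and $q=1$ the constant $\frac1{12}$ contributes $\frac1{48}$ to $(I)$.
For $q>1$ its contributions to the two terms of (\ref{ball}) are in the ratio
$1:-p^{-1}\cdot p$, and they cancel.
\end{proof}

In view of (\ref{phim}), this completes the proof of Theorem \ref{main}.

\section{Numerical examples}
\label{sec:examples}
Let $m=1$, let $N$ be odd, and put $\chi=\chi_{-4}(N)$. For small $g$ the inner
sums in (\ref{eq:main}) take the following values.
$$
 \begin{array}{|c|c|c|c|}
 \hline
 &r=1&r=2&r=3\\ \hline
 \vphantom{\dfrac12}g=1&-\frac{2+\chi}8&&\\
 \vphantom{\dfrac12}g=2&-\frac7{96}&\frac\chi{96}&\\
 \vphantom{\dfrac12}g=3&\frac\chi{32}&-\frac{2+\chi}{960}&\frac7{13824}\\
 \hline
 \end{array}
$$
For $N=3$ this gives the dimension $2k-4$ in degree one, and the dimensions $0$
and $190$ for $k=4$ and $k=5$ in degree two. In degree three, with $t=2k-5$, the
dimension is $[\G_3:\G_3(N)]$ times
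$$
 \frac{t^2(t^2-1)(t^2-4)}{2^{13}\,3^6\,5^2\,7}+\frac{\chi\,t(t^2-1)}{2^{13}\,3^3\,5\,N^3}
 -\frac{(2+\chi)\,t}{2^9\,3^2\,5\,N^5}+\frac7{2^9\,3^3\,N^6}.
$$
For example $\dim J^{\op{cusp}}_{5,1}(\G_3(3))=71890$ and
$\dim J^{\op{cusp}}_{6,1}(\G_3(3))=820456$.

\begin{rem}
For trivial $\rho$ we have $z_2(0;0)=1/96$, $z_2(0;-1)=-1/960$ and
$z_3(0;0)=1/6912$. With these values (\ref{eq:general}) becomes the known formula
for Siegel cusp forms of degree two \cite{mo} and degree three \cite{ts1}.
\end{rem}

\section{Further comments}
\label{sec:comments}
For a lattice index $L$ of rank $h$, Theorem \ref{general} and (\ref{phiL}) give
the dimension for all $k>g+1+h/2$. We have evaluated the zeta values only for
cosets of the form $b\,l^2+\calQ_r$. This makes the formula fully explicit
whenever $L^\vee/L$ is cyclic, and also whenever $N$ is a multiple of the level of
$L$. For other lattices one would need the analog of (\ref{polar}) with a polar
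part of higher rank, which we have not worked out.

The hypothesis $N\ge3$ enters through Lemma \ref{lm:far}. For $N=1$ and $N=2$ the
elements whose semisimple part has finite order contribute as well, and we do not
treat these levels. The bound $\ka>g+1$ is needed only for the vanishing theorem
in Lemma \ref{lm:poly}. Below it, the right hand side of (\ref{eq:general}) still
computes the Euler characteristic considered there.

\end{document}
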